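\documentclass{amsart}
\usepackage{amssymb}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\CP{\mathbb C\mathrm P}
\def\t{\mathfrak{t}}
\def\cO{\mathcal O}
\def\del{\partial}
\def\zbar{\overline{z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[A lower bound for toric Poisson cohomology]{A Short Proof of
Caine's Lower Bound for Toric Poisson Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X(\Sigma)$ be a smooth compact toric variety of complex
dimension $n\ge 1$, and let $\Pi_\Sigma$ be Caine's real Poisson
structure on it. A short, coordinate-free proof is given of Caine's
theorem that the first Poisson cohomology has dimension at least
$2n+1$. A linear relation between the classes of the torus action
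and the modular class produces an affine function which is bounded
above. Such a function is constant, and this forces the relation to
be trivial.
\end{abstract}

\maketitle


\section{Introduction}

A smooth compact toric variety $X(\Sigma)$ is a quotient of an open
subset of $\C^d$. Caine \cite{Caine} used this presentation to equip
it with a real Poisson structure $\Pi_\Sigma$, invariant under the
complex torus $T_\C$ and symplectic on the open orbit. His main
result, which is reproved here, is the following.

\begin{theorem}[Caine]\label{main}
If $X(\Sigma)$ is a smooth compact toric variety and
$n=\dim_\C T_\C\ge 1$, then
$\dim_\R H^1(X(\Sigma),\Pi_\Sigma)\ge 2n+1$.
\end{theorem}

The model for $\Pi_\Sigma$ is the structure
$\frac12(x^2+y^2)\del_x\wedge\del_y$ on $\C$. Nakanishi
\cite{Nakanishi} showed that its first Poisson cohomology is two
dimensional, with dilation and rotation as generators. These two
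fields account for the term $2n$ in the theorem. The remaining class
is the modular class, and its independence from the others depends
on compactness.

The proof in \cite{Caine} works in the affine charts attached to the
vertices of a Delzant polytope.\footnote{Numbered statements and
comparisons refer to the arXiv version of October 2009, which treats
projective varieties. The journal version is set in the generality
of complete nonsingular varieties, as is this note.} It finds the
matrix of $\Pi_\Sigma$ in such a chart (Theorem 4.7) and its top
exterior power (Corollary 4.8). It then inverts blocks of that
matrix to obtain momentum maps on the leaves (Theorem 4.9), from
which the torus classes are seen to be independent. Finally, it
computes the modular vector field of a coordinate volume form and
compares it with that of a global volume form averaged over the
compact torus (Theorem 5.4).

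None of these steps is needed below. On the open orbit, a
Hamiltonian for a vector field of the action has invariant
differential, so it pulls back to an affine function on the Lie
algebra of $T_\C$. On the other hand, a linear relation among the
$2n+1$ classes supplies such a Hamiltonian which is bounded above.
Comparing these two facts disposes of rotations, dilations and the
modular class together, and this comparison is the contribution of
the note.

The other ingredients are known, and their proofs are included. The
choice of classes is Caine's. The modular vector field goes back to
Koszul \cite{Koszul} and Weinstein \cite{Weinstein}. Its expression
through the logarithm of the Pfaffian, and the use of the
unboundedness of that logarithm, appear in \cite[Theorem
5.1]{Caine}, where they show that the modular class is non-zero.
Caine and Givens \cite{CaineGivens} wrote toric Poisson structures
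of type $(1,1)$ in terms of the vector fields of the action, as is
done here, and computed the first cohomology of the polynomial
complex on $\C^n$ in the generically non-degenerate case.

The conventions are as follows. The group of non-zero complex
numbers is written $\T_\C$. On a Poisson manifold $(M,\pi)$, the
Hamiltonian vector field of $f$ is $H_f=\pi^\#(df)=\pi(df,\cdot)$.
It preserves $\pi$, and $H_f(g)=-H_g(f)$. The space $H^1(M,\pi)$
consists of the smooth vector fields preserving $\pi$, modulo the
fields $H_f$ with $f\in C^\infty(M)$.

Section \ref{structure} recalls the definition of $\Pi_\Sigma$ and
locates its degeneracy. Theorem \ref{main} is proved in section
\ref{modular}. Section \ref{examples}, which is not needed for the
proof, illustrates the role of compactness.


\section{The Poisson structure on $X(\Sigma)$}\label{structure}

Let $T_\C$ be a complex algebraic torus of dimension $n\ge 1$ with
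Lie algebra $\t_\C$, and let $\Sigma$ be a complete nonsingular fan
in its lattice of one-parameter subgroups, for instance the dual fan
of a Delzant polytope. The primitive generators $u_1,\ldots,u_d$ of
the rays of $\Sigma$ define a surjective homomorphism
$\T_\C^d\to T_\C$, with kernel $N_\C$. Let $\mathcal U_\Sigma$ be
the set of $z\in\C^d$ for which $\{u_\ell\colon z_\ell=0\}$ generates
a cone of $\Sigma$. The only toric geometry to be used is the
standard fact (cf. \cite{Cox}, \cite{Fulton}) that
$X(\Sigma)=\mathcal U_\Sigma/N_\C$ is a compact complex manifold on
which $T_\C=\T_\C^d/N_\C$ acts holomorphically with a free, open,
dense orbit $\cO$.

\begin{notation}
For $\xi\in\t_\C$, let $V_\xi$ be the real vector field on
$X(\Sigma)$ generated by $\xi$. Let $J$ denote the complex structure.
The dilation and rotation fields
$x_\ell\del_{x_\ell}+y_\ell\del_{y_\ell}$ and
$x_\ell\del_{y_\ell}-y_\ell\del_{x_\ell}$ of the coordinate
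$z_\ell=x_\ell+iy_\ell$ descend to fields $D_\ell$ and
$R_\ell=JD_\ell$ on $X(\Sigma)$. As $\T_\C^d\to T_\C$ is onto, the
real span of these $2d$ fields is $\{V_\xi\colon\xi\in\t_\C\}$.
\end{notation}

By definition, $\Pi_\Sigma$ is the image under the quotient map of
\[
\sum_{\ell=1}^d i|z_\ell|^2\del_{\zbar_\ell}\wedge\del_{z_\ell}
=\frac12\sum_{\ell=1}^d (x_\ell^2+y_\ell^2)\,
\del_{x_\ell}\wedge\del_{y_\ell},
\]
that is,
\begin{equation}\label{Pi}
\Pi_\Sigma=\frac12\sum_{\ell=1}^d D_\ell\wedge R_\ell .
\end{equation}
Since $T_\C$ is abelian, the fields $V_\xi$ are $T_\C$-invariant and
commute. Hence $\Pi_\Sigma$ is $T_\C$-invariant and Poisson.

\begin{prop}\label{nondeg}
The set of points at which $\Pi_\Sigma$ is non-degenerate is $\cO$,
and $\cO\ne X(\Sigma)$.
\end{prop}

\begin{proof}
At a point of $\cO$ the vectors $D_\ell,R_\ell$ span the tangent
space. For a non-zero covector $\alpha$ at that point, (\ref{Pi})
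therefore gives
\[
\Pi_\Sigma(\alpha\circ J,\alpha)
=\frac12\sum_{\ell=1}^d\left(\alpha(R_\ell)^2+\alpha(D_\ell)^2\right)>0.
\]
No other orbit is open, because $\cO$ is dense. So at any other
point these vectors span a proper subspace, and (\ref{Pi}) is
degenerate. Lastly, $X(\Sigma)$ is compact and $\cO\simeq T_\C$ is
not.
\end{proof}


\section{The modular class and the lower bound}\label{modular}

\begin{notation}
Fix any volume form $\mu$ on the complex manifold $X(\Sigma)$ and let
$a=\langle\mu,\frac1{n!}\Pi_\Sigma^n\rangle$ be the Pfaffian of
$\Pi_\Sigma$. This is a smooth function on $X(\Sigma)$ whose zero
set, by Proposition \ref{nondeg}, is the non-empty set
$X(\Sigma)\setminus\cO$. As $\cO$ is connected, the sign of $\mu$
may be chosen so that $a>0$ on $\cO$.
\end{notation}

\begin{prop}\label{theta}
The vector field $-H_{\log a}$ on $\cO$ extends to a smooth vector
field $\theta_\mu$ on $X(\Sigma)$ which preserves $\Pi_\Sigma$.
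\end{prop}

\begin{proof}
Define a linear operator $\theta_\mu$ on $C^\infty(X(\Sigma))$ by
$\mathcal L_{H_f}\mu=\theta_\mu(f)\mu$. Since $H_f$ preserves
$\Pi_\Sigma$, one has $H_f(a)=\theta_\mu(f)a$. Thus, on $\cO$,
\[
\theta_\mu(f)=H_f(\log a)=-H_{\log a}(f).
\]
The Leibniz rule for $\theta_\mu$ therefore holds on $\cO$, and by
density everywhere, so $\theta_\mu$ is a smooth vector field.
Likewise $\mathcal L_{\theta_\mu}\Pi_\Sigma$ vanishes on $\cO$, and
hence everywhere.
\end{proof}

The field $\theta_\mu$ is the modular vector field of $\mu$. Since
$\dim_\R\t_\C=2n$, the next result proves Theorem \ref{main}.

\begin{theorem}\label{injective}
The $\R$-linear map
\[
\t_\C\oplus\R\to H^1(X(\Sigma),\Pi_\Sigma),\qquad
(\xi,c)\mapsto[V_\xi+c\,\theta_\mu],
\]
is injective.
\end{theorem}

\begin{proof}
Suppose that $V_\xi+c\,\theta_\mu=H_f$ with
$f\in C^\infty(X(\Sigma))$. Changing all signs if necessary, assume
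that $c\ge 0$. The function
\[
g=f+c\log a
\]
on $\cO$ is then bounded above, because $f$ and $a$ are continuous
on the compact space $X(\Sigma)$.

By Proposition \ref{theta}, $\Pi_\Sigma^\#(dg)=V_\xi$ on $\cO$. Both
$\Pi_\Sigma$ and $V_\xi$ are $T_\C$-invariant and $\Pi_\Sigma^\#$ is
invertible on $\cO$, so $dg$ is $T_\C$-invariant. Fix $p\in\cO$. The
function $\eta\mapsto g(p\cdot\exp\eta)$ on the real vector space
$\t_\C$ then has translation invariant differential, so it is
affine. An affine function which is bounded above is constant. As
$\exp\colon\t_\C\to T_\C$ is onto, $g$ is constant.

It follows that $V_\xi=H_g=0$ on the free orbit $\cO$, whence
$\xi=0$. It also follows that $c\log a=g-f$ is bounded on $\cO$. But
$\cO$ is dense and $a$ has a zero, so $\log a$ is unbounded on
$\cO$. Hence $c=0$.
\end{proof}

\begin{remark}
The same proof applies to every $T_\C$-invariant real Poisson
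structure $\pi$ on $X(\Sigma)$ which is non-degenerate on $\cO$.
Indeed, invariance makes $\pi$ a constant linear combination of the
fields $V_\xi\wedge V_\eta$ on $\cO$, and so on $X(\Sigma)$ by
density. Thus $\pi$ is degenerate off $\cO$, as in Proposition
\ref{nondeg}, and this section used nothing more. In particular, the
bound $2n+1$ holds on $X(\Sigma)$ for the generically non-degenerate
structures of \cite{CaineGivens} and for the toric Poisson
structures of \cite{MartinezTorresSilva}.
\end{remark}


\section{The examples of $\C$ and $\CP^1$}\label{examples}

Write a non-zero complex number as $e^{s+i\phi}$, so that dilation
and rotation are $D=\del_s$ and $R=\del_\phi$. On $\C$, with the
structure $\frac12D\wedge R$ and the Euclidean area form, the
Pfaffian is $a=\frac12e^{2s}$. Here $\log a$ is itself a
non-constant affine function and $\theta_\mu=-R$. So Theorem
\ref{injective} fails without compactness.

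On $\CP^1$ one has $d=2$ and $u_2=-u_1$, so (\ref{Pi}) reads
$\Pi_\Sigma=D\wedge R$. The round area form
$\mu=(\cosh s)^{-2}ds\wedge d\phi$ gives
\[
\log a=-2\log\cosh s,\qquad \theta_\mu=2\tanh(s)\,R.
\]
Now $\log a$ tends to $-\infty$ at both ends of the cylinder $\cO$,
and adding a bounded function cannot make it affine. The three
independent classes $[D]$, $[R]$, $[\theta_\mu]$ form a basis in
this case, since $\dim_\R H^1(\CP^1,\Pi_\Sigma)=3$ by \cite[Theorem
6.2]{Caine}.


\end{document}
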